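# When Does the Single-Loop Algorithm for Gromov-Wasserstein Converge?

Claude

*Autonomous unpublished manuscript*

## Abstract

KL-BAPG is a single-loop method for the Gromov-Wasserstein (GW) problem. Li et al. (2023) showed that its limit points are fixed points, provided that a certain series along the trajectory stays bounded. We show that this hypothesis cannot simply be dropped. On one pair of 40-point metric spaces, every sufficiently large constant penalty produces a limit point that is not a fixed point. We then replace the hypothesis by a condition on the data, which holds generically, for Euclidean distances, and for heat kernels. Under it, for every large constant penalty $\rho$, the whole sequence converges to a fixed point within $O(1/\rho)$ of the critical set. Finally, we settle the case of nondecreasing penalties $\rho_k$. The method converges to an exact critical point on every instance if and only if $\sum_k\rho_k^{-1}=\infty$ and $\sum_k\rho_k^{-2}<\infty$.

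## 1 Introduction

The GW distance (Mémoli, 2011) compares two measured spaces through their internal distances. It is widely used to match shapes and to align or partition graphs. In the discrete case, it is the value of a nonconvex quadratic program over a transportation polytope.

Most solvers call an inner routine at every step. This includes the entropic method of Solomon et al. (2016), the Bregman projected gradient method of Xu et al. (2019), and the inexact projected gradient method of Liang & Yang (2026). Chen & So (2026) proved iterate convergence of Bregman projected gradient when the projections are exact. Li et al. (2023) removed the inner loop: their method, KL-BAPG, alternates multiplicative gradient steps with row and column normalizations. The related Mirror Sinkhorn method (Ballu & Berthet, 2023) has guarantees for averaged iterates on convex problems.

Both existing stationarity guarantees for KL-BAPG assume something about the trajectory. Li et al. (2023) assume that the accumulated asymmetry of the Bregman divergence is bounded. Zhang & Uribe (2026) increase the penalty under a backtracking safeguard. They obtain one critical limit point if the residuals have the right sign on entries that vanish in the limit. Neither result shows that the iterates converge. There are two obstacles: the penalty term is not symmetric, and entropic methods have spurious stationary points on the boundary (Chen et al., 2024).

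We analyze the unmodified iteration without any assumption on its trajectory.

| | Penalty | Extra hypothesis | Conclusion |
|---|---|---|---|
| Li et al. (2023) | constant | on the trajectory | limit points are fixed points |
| Zhang & Uribe (2026) | increasing, with backtracking | on the trajectory | some limit point is critical |
| Theorem 3.2 | nondecreasing, $\sum\rho_k^{-1}=\infty$, $\sum\rho_k^{-2}<\infty$ | none | convergence to a critical point |
| Theorem 3.3 | constant, large | generic, on the data | convergence to a fixed point within $O(1/\rho)$ of the critical set |

Lastly, we construct an instance showing that neither the summability conditions in Theorem 3.2 nor the hypothesis of Theorem 3.3 can be removed.

Our proofs adapt several earlier ideas. Losert & Akin (1983) used the relative entropy to a limit point as a local Lyapunov function on the simplex. The envelope argument in Lemma A.3 comes from Lovász & Simonovits (1990). Chizat (2024) related annealed Sinkhorn iterations to a problem with a relaxed marginal, which is the reference problem in the proof of Theorem 3.3. Lemma B.1 is an inexact, indefinite relative of estimates for products of projections (Kirchheim et al., 2009; Güntürk & Thao).

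## 2 Problem and Algorithm

### 2.1 The GW Problem

Let $D_X\in\mathbb R^{n\times n}$ and $D_Y\in\mathbb R^{m\times m}$ be symmetric, and let $\mu,\nu$ be positive probability vectors. Write $\Pi(\mu,\nu)$ for the set of their couplings. With $Ax=D_XxD_Y$, the GW problem is
$$\max_{x\in\Pi(\mu,\nu)}Q(x),\qquad Q(x)=\langle x,Ax\rangle .$$
Its critical set $\mathcal X$ consists of the couplings $x$ with $\langle Ax,z-x\rangle\le0$ for all couplings $z$.

We write $\|\cdot\|$ for the entrywise $\ell_1$ norm and $(\alpha\oplus\beta)_{ij}=\alpha_i+\beta_j$. Also $\mathrm{KL}(x,y)=\sum x_{ij}\log(x_{ij}/y_{ij})$, and $x(E)$ is the mass of $x$ on a set $E$ of entries. A *cycle* is a matrix whose entries alternate between $+1$ and $-1$ along a cycle of the complete bipartite graph and vanish elsewhere.

**Definition 2.1 (Nondegeneracy).** The pair $(D_X,D_Y)$ is *nondegenerate* if the bilinear form $\langle x,Ay\rangle$ is nondegenerate on every subspace spanned by cycles.

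This holds whenever each of $D_X,D_Y$ is definite on zero-sum vectors, since $A$ is then definite on the span of all cycles. Examples are heat kernels and Euclidean distance matrices of distinct points (Schoenberg, 1937).

The condition is also generic. It asks that finitely many determinants be nonzero, and they are all nonzero when both matrices equal $\mathbf 1\mathbf 1^T-I$. So it holds outside a proper algebraic subset, even among matrices with zero diagonal.

### 2.2 Bregman Alternating Projected Gradient

Let $\mathrm{Row}_a$ rescale the rows of a matrix to have sums $a$, and define $\mathrm{Col}_\nu$ likewise. With step sizes $\eta_k=1/\rho_k$, KL-BAPG is
$$\pi^{k+1}=\mathrm{Row}_\mu\big(w^k\odot\exp(\eta_kAw^k)\big),\qquad w^{k+1}=\mathrm{Col}_\nu\big(\pi^{k+1}\odot\exp(\eta_kA\pi^{k+1})\big).\tag{1}$$
The starting point $w^0$ is any positive matrix. We may assume that it has column sums $\nu$, as this holds after one step.

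For a step size $\eta$, put
$$\psi_i(w)=\frac1\eta\log\sum_j\frac{w_{ij}}{(w\mathbf 1)_i}\exp(\eta(Aw)_{ij}),\qquad \pi(w)=\mathrm{Row}_\mu(w)\odot\exp\big(\eta(Aw-\psi(w)\oplus0)\big).$$
Then $\pi^{k+1}=\pi(w^k)$, and (1) is a perturbed Sinkhorn iteration:
$$w^{k+1}=\mathrm{Col}_\nu\big(\mathrm{Row}_\mu(w^k)\odot\exp(\eta_kG(w^k))\big),\qquad G(w)=Aw+A\pi(w)-\psi(w)\oplus0 .\tag{2}$$
Here $G$ depends on $\eta$, but $\|G\|_\infty\le3\|D_X\|_\infty\|D_Y\|_\infty$.

## 3 Theoretical Results

All proofs are given in the Appendix.

### 3.1 Approximation Bound

The fixed-point equations of Li et al. (2023) contain the logarithms of the entries, so they do not cover limits with zero entries. The next result covers such limits, and it bounds the infeasibility along the trajectory.

**Proposition 3.1 (Approximation Bound).** *There is a constant $\tau$, depending only on the data, such that the following hold for every constant penalty $\rho$.*

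*(a) $\limsup_k\big(\|w^k\mathbf 1-\mu\|+\|\pi^{k+1}-w^k\|\big)\le\tau/\rho$. If $w^0\in\Pi(\mu,\nu)$, this bound holds for every $k$.*

*(b) If $w^k\to w^\star$, then $(\pi^k,w^k)$ converges to a fixed point $(\pi^\star,w^\star)$ of (1), and $\operatorname{dist}(w^\star,\mathcal X)\le\tau/\rho$.*

### 3.2 Convergence Analysis

Our first convergence result needs no assumption on the data.

**Theorem 3.2 (Global Convergence with Increasing Penalty).** *Let $\eta_k>0$ be nonincreasing, with $\sum_k\eta_k=\infty$ and $\sum_k\eta_k^2<\infty$. For all data and every positive $w^0$, the sequences $\pi^k$ and $w^k$ converge to one and the same point of $\mathcal X$.*

The proof follows the KL projection of $w^k$ onto $\Pi(\mu,\nu)$. The normalizations do not change this projection, so it performs mirror ascent with a slightly wrong gradient. We show that the gradient errors are square summable and build a Lyapunov function near an arbitrary limit point.

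We next turn to a constant penalty, the setting of Li et al. (2023).

**Theorem 3.3 (Global Convergence with Constant Penalty).** *Let $(D_X,D_Y)$ be nondegenerate and let $\mu,\nu$ be any positive marginals. There is $\rho_0$ such that, for every constant $\rho\ge\rho_0$ and every positive $w^0$, the sequence $(\pi^k,w^k)$ converges to a fixed point $(\pi^\star,w^\star)$. Moreover,*
$$\|\pi^\star-w^\star\|\le\tau/\rho,\qquad\operatorname{dist}(w^\star,\mathcal X)\le\tau/\rho .$$

Here the proof is a contraction argument. If the tail of the sequence has diameter $\delta$, then its marginals eventually vary by only $O(\delta/\rho)$. This forces a later tail to have diameter $O(\delta/\rho)$.

**Remark 3.4.** Neither theorem needs strict complementarity or generic marginals. The hypothesis of Li et al. (2023) is that $\sum_k[\mathrm{KL}(\pi^{k+1},w^k)-\mathrm{KL}(w^k,\pi^{k+1})]$ is bounded. Along a convergent trajectory, this forces the identity $\mathrm{KL}(\pi^\star,w^\star)=\mathrm{KL}(w^\star,\pi^\star)$. Theorem 3.3 does not need that identity.

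## 4 A Matching Problem on Which KL-BAPG Does Not Converge

Let $\mu=(1,1,1,1)/4$ and $\nu=(1,4,1,4)/10$, and define the column vectors
$$s=(1,1,-1,-1),\quad p_1=(1,-1,0,0),\quad p_2=(0,0,1,-1),\quad q=(2,-\tfrac12,2,-\tfrac12).$$
With $D_0=20\,\mathbf 1\mathbf 1^T+\mathbf 1s^T+s\mathbf 1^T$ and a small fixed $\varepsilon>0$, set
$$\begin{aligned}D_X&=D_0+\varepsilon\Big(p_2p_2^T-p_1p_1^T+8(p_1p_2^T+p_2p_1^T)+\tfrac1{84}(p_1\mathbf 1^T+\mathbf 1p_1^T)\Big),\\ D_Y&=D_0+\varepsilon(qs^T+sq^T).\end{aligned}\tag{3}$$
The block-diagonal couplings form a square. The infeasibility of the iterates creates a drift of order $\eta_k^2$ per step along this square, and the drift rotates.

**Theorem 4.1 (Non-convergence).** *Fix a sufficiently small $\varepsilon>0$. Run (1) on (3) from $w^0=\mu\nu^T$, with any nonincreasing step sizes $0<\eta_k\le\varepsilon^2$.*

*(a) If $\sum_k\eta_k^2=\infty$, then $w^k$ does not converge.*

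*(b) If $\eta_k$ is constant, then some limit point is not a fixed point of (1).*

*(c) If $\sum_k\eta_k<\infty$, then no limit point is critical.*

*The same statements hold for a fixed pair of 40-point metric spaces with uniform marginals.*

Rescaling $D_X$ is equivalent to rescaling all step sizes. Together with Theorem 3.2, this gives a complete characterization.

**Corollary 4.2.** *Let $\eta_k>0$ be nonincreasing. KL-BAPG converges to a critical point for all data and all positive starting points if and only if $\sum_k\eta_k=\infty$ and $\sum_k\eta_k^2<\infty$.*

**Remark 4.3.** For constant $\eta$, changing the entries in (3) by at most $\varepsilon^4\eta$ only adds terms that are absorbed by the error terms in Appendix C. Nondegenerate data are dense. Hence the threshold $\rho_0$ in Theorem 3.3 is necessary, and it cannot be bounded in terms of the marginals and the norms of $D_X,D_Y$ alone.

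## 5 Closing Remark

We have characterized the monotone step sizes for which KL-BAPG always finds a critical point. We have also shown that a large constant penalty gives convergence for generic data, but not for all data. Our arguments give no rate for the iterates and no explicit value of $\rho_0$. Adjacency matrices may be degenerate, in which case Theorem 3.2 applies but Theorem 3.3 does not. For degenerate data and constant $\rho$, we do not decide whether the limit points of a non-convergent trajectory must lie within $O(1/\rho)$ of $\mathcal X$.

## A Properties of Perturbed Sinkhorn Steps

The letter $C$ denotes constants that may change from line to line. In this section, $a$ is a positive probability vector, and constants depend only on $n$, $m$ and lower bounds for the entries of $a$ and $\nu$.

Every cycle satisfies $\langle\alpha\oplus\beta,\gamma\rangle=0$. We also use the standard *conformal decomposition* of circulations. A matrix $d$ with zero row and column sums can be written as $\sum t_\gamma\gamma$ with $t_\gamma>0$, where each cycle $\gamma$ agrees in sign with $d$ on the support of $\gamma$. The coefficients of the cycles through an entry $ij$ then sum to $|d_{ij}|$.

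Let $E$ be a set of entries such that $\Pi_E=\{y\in\Pi(a,\nu):y(E)=0\}$ is nonempty. For positive $x$, let $\hat x$ minimize $\mathrm{KL}(\cdot,x)$ over $\Pi_E$. Rescaling the rows or columns of $x$ does not change $\hat x$.

**Lemma A.1.** $\|x-\hat x\|\le C\big(\|x\mathbf 1-a\|+\|x^T\mathbf 1-\nu\|+x(E)\big)$.

*Proof.* Suppose first that $E=\emptyset$. Then $\hat x=x\odot\exp(\alpha\oplus\beta)$, so $d=\hat x-x$ has the signs of $\alpha\oplus\beta$. View $d$ as a flow on the bipartite graph, directed by these signs. A directed cycle would give $\langle\alpha\oplus\beta,\gamma\rangle>0$, which is impossible. So the flow is a sum of paths from sources to sinks, and each $|d_{ij}|$ is at most the total marginal error.

For general $E$, multiply the entries of $x$ in $E$ by $t$ and apply the first case. The projection now minimizes $\mathrm{KL}(y,x)+y(E)\log(1/t)$ over $\Pi(a,\nu)$, so it tends to $\hat x$ as $t\downarrow0$. ∎

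Now consider positive matrices $w^k$ with column sums $\nu$ that satisfy
$$\bar w^k=\mathrm{Row}_a(w^k),\qquad w^{k+1}=\mathrm{Col}_\nu\big(\bar w^k\odot\exp(\xi^k-c)\big).\tag{4}$$
Here $\|\xi^k\|_\infty\le1$ and $0\le c\le1$, and the set $E=\{c>0\}$ has $\Pi_E\neq\emptyset$. Put
$$e_k=\|w^k\mathbf 1-a\|,\qquad u_k=\bar w^k(E),\qquad\Phi_k=\mathrm{KL}(\hat w^k,w^k)\ge0 .$$
Then $\|\bar w^k-w^k\|=e_k$, and Lemma A.1 gives $\|\bar w^k-\hat w^k\|\le C(e_k+u_k)$.

**Lemma A.2.** $\Phi_{k+1}\le\Phi_k-\frac12e_k^2-\frac16\langle c,\bar w^k\rangle+\langle\xi^k,\bar w^k-\hat w^k\rangle+\|\xi^k\|_\infty^2$.

*Proof.* Let $y=\hat w^k$. By Pinsker's inequality,
$$\mathrm{KL}(y,\bar w^k)=\Phi_k-\mathrm{KL}(a,w^k\mathbf 1)\le\Phi_k-e_k^2/2 .$$
Since $\langle c,y\rangle=0$, Jensen's inequality applied to the column factors gives
$$\Phi_{k+1}\le\mathrm{KL}(y,w^{k+1})\le\mathrm{KL}(y,\bar w^k)-\langle\xi^k,y\rangle+\log\langle\bar w^k,\exp(\xi^k-c)\rangle .$$
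Now use $\log t\le t-1$ and the scalar bound $\exp(\xi-c)\le1+\xi+\xi^2-c/6$. ∎

**Lemma A.3.** *For $l>k$,*
$$e_l\le e_k+C\Big(\max_{k\le j<l}\|\xi^j\|_\infty+\sum_{j=k}^{l-1}\langle c,\bar w^j\rangle\Big).$$

*Proof.* Let $\Lambda=C_0\max_{k\le j<l}\|\xi^j\|_\infty$ for a large constant $C_0$. We may assume $\Lambda\le1$, as $e_l\le2$. With $\varphi(t)=t(1-t)$, define for probability vectors $p,q$
$$\Delta(p,q)=\max_I\Big\{p(I)-q(I)-\Lambda\varphi\big(\tfrac{p(I)+q(I)}2\big)\Big\}.$$
Taking complements shows that $\Delta$ is symmetric. Also $\Delta\le\|p-q\|/2\le\Delta+\Lambda/4$.

Let $T$ be a Markov kernel and $J$ a set, and put $f_i=T(i,J)$ and $v=(p+q)/2$. Apply the definition of $\Delta$ to $I_t=\{i:f_i>t\}$ and average over $t\in[0,1]$. The mean of $v(I_t)$ is $vT(J)$. Its variance is at least $\sum_iv_i^2\varphi(f_i)$, because the indicators $\mathbf 1[f_i>t]$ are nonnegatively correlated. Hence
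$$|pT(J)-qT(J)|\le\Delta(p,q)+\Lambda\varphi(vT(J))-\Lambda\sum_iv_i^2\varphi(f_i).\tag{5}$$

Consider one step $w\mapsto w^+$ of (4), and let $\bar\nu=\bar w^T\mathbf 1$. The kernel $w_{ij}/(w\mathbf 1)_i$ maps $w\mathbf 1$ to $\nu$ and $a$ to $\bar\nu$. So (5) gives $\Delta(\nu,\bar\nu)\le\Delta(w\mathbf 1,a)$.

Next, the kernel $T(j,i)=\bar w_{ij}/\bar\nu_j$ maps $\bar\nu$ to $a$. The vector $w^+\mathbf 1$ is the image of $\nu$ under $T$ reweighted by $\exp(\xi-c)$. Fix a set $J$ of rows and let $f_j=T(j,J)$. Reweighting by $\exp(\xi)$ changes $f_j$ by at most $C\|\xi\|_\infty\varphi(f_j)$. Reweighting further by $\exp(-c)$ changes it by at most $C\sum_iT(j,i)c_{ij}$. Since $\bar\nu_j\ge\nu_j\min_ia_i$,
$$|(w^+\mathbf 1)(J)-\nu T(J)|\le C\|\xi\|_\infty\sum_j\varphi(f_j)+C\langle c,\bar w\rangle .$$
Apply (5) to $(p,q)=(\nu,\bar\nu)$, for which $v_j\ge\nu_j/2$. The function $\Lambda\varphi$ is 1-Lipschitz, and for large $C_0$ the last term of (5) absorbs the first term above. Therefore
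$$\Delta(w^+\mathbf 1,a)\le\Delta(w\mathbf 1,a)+C\langle c,\bar w\rangle .$$
Summing over the steps proves the lemma. ∎

**Lemma A.4.** *If $\|\xi^k\|_\infty\le\epsilon$ for all large $k$, then $\limsup_k\big(e_k+\|w^{k+1}-w^k\|\big)\le C\epsilon$. The constant does not depend on $c$.*

*Proof.* We may assume $\epsilon>0$. Let $K$ be a large constant, chosen below. One of the intervals $((2K)^j\epsilon,(2K)^{j+1}\epsilon]$, $0\le j\le nm$, contains no entry of $c$. Move the entries of $c$ below this interval into $\xi^k$, and replace $\epsilon$ by $2(2K)^j\epsilon$. This only enlarges $\Pi_E$. So we may assume that $c\ge K\epsilon$ on $E$. We may also assume that $\epsilon$ is small, since otherwise the claim is trivial. The constants in the rest of the proof do not depend on $K$.

Since $\epsilon u_k\le\langle c,\bar w^k\rangle/K$, Lemma A.2 gives, for large $K$,
$$\Phi_{k+1}\le\Phi_k-\tfrac14e_k^2-\tfrac1{12}\langle c,\bar w^k\rangle+C\epsilon^2 .$$
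As $\Phi_k\ge0$, there are arbitrarily large $k$ with $e_k^2+\langle c,\bar w^k\rangle\le C\epsilon^2$. Fix such a $k$. Then $e_k\le C\epsilon$ and $u_k\le\epsilon$.

We claim that, for a suitable constant $C_1$ and all $l\ge k$,
$$e_l\le C_1\epsilon,\qquad\bar w^l_{ij}\le\bar w^k_{ij}\exp(-(l-k)c_{ij}/2)\quad(ij\in E).$$
Suppose this holds up to $l$. Then $\sum_{t=k}^l\langle c,\bar w^t\rangle\le4u_k\le4\epsilon$, so Lemma A.3 gives $e_{l+1}\le C_1\epsilon$. Bounding the two normalizing factors, we get on $E$
$$\log(\bar w^{l+1}_{ij}/\bar w^l_{ij})\le-c_{ij}+C(\epsilon+u_l+e_l+e_{l+1})\le-c_{ij}/2,$$
provided $K$ is large. This proves the claim. Finally, $\|w^{l+1}-w^l\|\le C(\epsilon+e_l+u_l)\le C\epsilon$. ∎

## B Convergence Analysis of KL-BAPG

In this section, constants may depend on the data but not on a constant step size $\eta$. By (2), KL-BAPG has the form (4) with $a=\mu$, $c=0$ and $\xi^k=\eta_kG(w^k)$, once $\eta_k$ is small. Moreover,
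$$\|\pi^{k+1}-w^k\|\le\|w^k\mathbf 1-\mu\|+C\eta_k .$$
Write $g^k=A(w^k+\pi^{k+1})$. For a positive probability vector $a$, let $y^k$ be the KL projection of $w^k$ onto $\Pi(a,\nu)$, and put $d^k=y^{k+1}-y^k$. By (1),
$$\ell^k:=\log y^{k+1}-\log y^k=\eta_kg^k+\alpha^k\oplus\beta^k$$
for some vectors $\alpha^k,\beta^k$. Hence every cycle $\gamma$ in a conformal decomposition of $d^k$ satisfies
$$\eta_k\langle g^k,\gamma\rangle=\langle\ell^k,\gamma\rangle=\sum_{\gamma_{ij}\ne0}|\ell^k_{ij}|>0 .\tag{6}$$

### Proof of Proposition 3.1 — Approximation bound

Both bounds are trivial when $\eta=1/\rho$ is bounded away from zero. For small $\eta$, part (a) follows from Lemmas A.4 and A.3.

For (b), note that for $k\ge1$ all row and column sums of the iterates are bounded away from zero. So the iteration is continuous at $w^\star$, the limit is a fixed point, and the normalizing factors converge. Thus $\log(w^{k+1}_{ij}/w^k_{ij})$ converges to $\eta(A(w^\star+\pi^\star)-\alpha\oplus\beta)_{ij}$ for some $\alpha,\beta$. This limit is at most zero because $w^k$ is positive and bounded. It vanishes on the support $S$ of $w^\star$.

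By (a), the triple $(w^\star,\alpha,\beta)$ therefore satisfies the following linear system up to a residual $C\eta$:
$$x\in\Pi(\mu,\nu),\qquad x=0\text{ off }S,\qquad2Ax\le\alpha\oplus\beta\text{ with equality on }S .$$
Every exact solution has $x\in\mathcal X$. If the system is solvable, Hoffman's (1952) theorem bounds the distance to its solution set by a constant times the residual. If it is not solvable, its minimal residual is the positive value of a linear program. Then $\eta\ge1/C$, and the bound is trivial. There are finitely many sets $S$, so the constant is uniform. ∎

### Proof of Theorem 3.2 — Increasing penalty

Take $a=\mu$, and discard finitely many steps so that $\eta_k$ is small.

*Step 1: the errors are square summable.* Lemma A.2 gives $\Phi_{k+1}\le\Phi_k-e_k^2/4+C\eta_k^2$. Hence $\zeta_k=e_k+\eta_k$ satisfies $\sum\zeta_k^2<\infty$. By Lemma A.1,
$$\|w^k-y^k\|+\|\pi^{k+1}-y^k\|+\|g^k-2Ay^k\|_\infty\le C\zeta_k .$$
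It suffices to show that $y^k$ converges to a point of $\mathcal X$.

*Step 2: the objective converges.* Pinsker's inequality gives $\eta_k\langle g^k,d^k\rangle=\langle\ell^k,d^k\rangle\ge\|d^k\|^2$. So $\|d^k\|\le C\eta_k$, and
$$Q(y^{k+1})-Q(y^k)\ge\|d^k\|^2/\eta_k-C\zeta_k\|d^k\|\ge-C\eta_k\zeta_k^2 .$$
Thus $Q(y^k)$ converges to some $Q^\star$, and $Q(y^k)\le Q^\star+r_k$ with $r_k=C\sum_{l\ge k}\eta_l\zeta_l^2$. Monotonicity of the steps gives $\eta_l\sum_{k\le l}\eta_k\le\sum_k\eta_k^2$. Therefore $\sum_k\eta_kr_k<\infty$.

*Step 3: entropy relative to a limit point.* For every $z\in\Pi(\mu,\nu)$,
$$\mathrm{KL}(z,y^{k+1})-\mathrm{KL}(z,y^k)=\langle\ell^k,y^{k+1}-z\rangle-\mathrm{KL}(y^{k+1},y^k)\le\eta_k\langle g^k,y^{k+1}-z\rangle .\tag{7}$$
Let $x^\star$ be a limit point of $y^k$. Put $g^\star=2Ax^\star$ and $\lambda_k=\langle g^\star,x^\star-y^k\rangle$. Since $Q$ is quadratic and $Q(x^\star)=Q^\star$,
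$$\langle2Ay^k,y^k-x^\star\rangle=2(Q(y^k)-Q^\star)+\lambda_k .$$
So (7) yields
$$\mathrm{KL}(x^\star,y^{k+1})\le\mathrm{KL}(x^\star,y^k)+\eta_k\lambda_k+b_k,\tag{8}$$
where $b_k=2\eta_kr_k+C\eta_k\zeta_k$ is summable.

*Step 4: $\lambda_k$ contracts near $x^\star$.* Write $\lambda^+=\max(\lambda,0)$. We claim that there are $r,\kappa>0$ such that, for large $k$,
$$\|y^k-x^\star\|\le r\quad\Longrightarrow\quad\lambda_{k+1}\le\lambda_k-\kappa\eta_k\lambda_k^+ .\tag{9}$$
Let $\delta$ be the smallest nonzero value of $|\langle g^\star,\gamma\rangle|$ over all cycles. If there is none, then $\lambda_k\equiv0$. Let $N=n+m$. For small $r$ and large $k$, we have $|x^\star-y^k|\le y^k$ entrywise, and $|\langle g^k-g^\star,\gamma\rangle|\le\delta/(4N)$ for every cycle.

Decompose $d^k=\sum t_\gamma\gamma$ conformally. By (6), each of these cycles has $\langle g^\star,\gamma\rangle>-\delta$, and hence $\langle g^\star,\gamma\rangle\ge0$. So
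$$\lambda_k-\lambda_{k+1}=\sum t_\gamma\langle g^\star,\gamma\rangle\ge0 .$$

Now suppose $\lambda_k>0$. A conformal decomposition of $x^\star-y^k$ contains a cycle $\gamma_0$ with $\langle g^\star,\gamma_0\rangle\ge\delta$ and coefficient at least $\lambda_k/C$. Since $\langle\ell^k,\gamma_0\rangle=\eta_k\langle g^k,\gamma_0\rangle\ge\eta_k\delta/2$, some entry $ij$ of $\gamma_0$ has $|\ell^k_{ij}|\ge\eta_k\delta/(2N)$. At this entry $y^k_{ij}\ge|x^\star_{ij}-y^k_{ij}|\ge\lambda_k/C$. Thus
$$|d^k_{ij}|=y^k_{ij}\,|\exp(\ell^k_{ij})-1|\ge\eta_k\lambda_k/C .$$
By (6), each cycle of $d^k$ through $ij$ has $\langle g^k,\gamma\rangle\ge\delta/(2N)$. So it has $\langle g^\star,\gamma\rangle>0$, and hence $\langle g^\star,\gamma\rangle\ge\delta$. It follows that $\lambda_k-\lambda_{k+1}\ge\delta|d^k_{ij}|$, which proves (9).

*Step 5: conclusion.* Let $V_k=\mathrm{KL}(x^\star,y^k)+\lambda_k^+/\kappa$, so that $V_k\ge\|y^k-x^\star\|^2/2$. By (8) and (9), $V_{k+1}\le V_k+b_k$ whenever $k$ is large and $V_k\le r^2/2$. Along a subsequence $V_k\to0$, and $\sum b_k<\infty$. Hence $V_k\to0$, and $y^k\to x^\star$.

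If some coupling $z$ had $\langle g^\star,z-x^\star\rangle>0$, then (7) and $\sum\eta_k=\infty$ would give $\mathrm{KL}(z,y^k)\to-\infty$. This is impossible, so $x^\star\in\mathcal X$. ∎

### Proof of Theorem 3.3 — Constant penalty

Let $Q_b=Q+\langle b,\cdot\rangle$, and let $V$ be a subspace spanned by cycles. An *$\epsilon$-ascent path in $V$* is a path
$$x(t)=x(0)+\sum_{\text{cycles }\gamma\in V}t_\gamma(t)\,\gamma,\qquad0\le t\le T .$$
Its coefficients must be continuous, piecewise linear and nondecreasing, with $\langle\nabla Q_b(x(t)),\gamma\rangle\ge-\epsilon$ wherever $t_\gamma$ is strictly increasing.

**Lemma B.1.** *For nondegenerate data there are $\kappa,C>0$, depending only on $A$, such that for every $b$ and $\epsilon>0$, every $\epsilon$-ascent path satisfies*
$$Q_b(x(T))-Q_b(x(0))\ge\kappa\|x(T)-x(0)\|^2-C\epsilon^2 .$$

*Proof.* We use induction on $\dim V$; the case $V=\{0\}$ is trivial. Let $x^\circ$ be the unique critical point of $Q_b$ on $x(0)+V$, and put $R(t)=\|x(t)-x^\circ\|$.

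For each basis of $V$ made of cycles, $d\mapsto\max_\gamma|\langle2Ad,\gamma\rangle|$ is a norm on $V$, where $\gamma$ runs over the basis. There are finitely many such bases. So there is $\kappa_0>0$ such that, for each nonzero $d\in V$, the cycles in $V$ with $|\langle2Ad,\gamma\rangle|<\kappa_0\|d\|$ span a proper subspace of $V$.

*One stage.* We use a small constant $\kappa_1$ and then a large constant $K$. Start at a time $t_0$ with $R:=R(t_0)\ge K\epsilon$. Let $V'$ be the proper subspace obtained from $d=x(t_0)-x^\circ$. Write $x(t)-x(t_0)=d'+d''$, where $d'$ collects the cycles in $V'$. Let $\varsigma$ be the total increase of the other coefficients, so that $\|d''\|\le C\varsigma$. The stage is complete when $\|d'\|+\varsigma$ first reaches $\kappa_1R$. During the stage, $R(t)\le3R/2$.

Each cycle outside $V'$ that is used during the stage satisfies
$$\langle\nabla Q_b(x(t_0)),\gamma\rangle\ge-\epsilon-C\kappa_1R>-\kappa_0R .$$
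By the definition of $V'$, this inner product is then at least $\kappa_0R$. Also, up to time $t$, the path $x(t_0)+d'$ is an $(\epsilon+C\varsigma(t))$-ascent path in $V'$. The induction hypothesis and a quadratic expansion give
$$\begin{aligned}Q_b(x(t))-Q_b(x(t_0))&\ge\kappa'\|d'\|^2-C(\epsilon+\varsigma)^2+\kappa_0R\varsigma-C(\|d'\|+\varsigma)\varsigma\\&\ge\kappa''(\|d'\|+\varsigma)^2-C\epsilon^2,\end{aligned}$$
where the second line uses that $\kappa_1$ is small. Thus the lemma holds for any initial part of a stage. For large $K$, a complete stage gains at least $R^2/C$.

*Paths with $R(t)\ge K\epsilon$ throughout.* Such a path consists of finitely many complete stages and a final partial one. If no stage is complete, we are done. Otherwise, let $R_1$ and $R_2$ be the starting radii of the first and last complete stages. The total gain is at least $\max(R_1,R_2)^2/C-C\epsilon^2$, and the displacement is at most $R_1+9R_2/4$. So the lemma holds.

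*General paths.* Split the path at the first and last times with $R(t)\le K\epsilon$. Across the middle part, the displacement is at most $2K\epsilon$, and $Q_b$ changes by at most $C\epsilon^2$. The previous case applies to the two outer parts. Adding the three estimates finishes the proof. ∎

We now prove the theorem. For $\eta\le1$ and $k\ge1$, the row sums of $w^k$ are bounded below independently of $\eta$. On probability matrices with such row sums, $\psi$, $\pi$ and $G$ are Lipschitz uniformly in $\eta\le1$.

Let $\delta_\infty=\lim_k\operatorname{diam}\{w^l:l\ge k\}$, and suppose that $\delta_\infty>0$. After discarding initial terms, the whole sequence has the above row-sum bound and has diameter at most $\delta=2\delta_\infty$.

*Step 1: the marginals vary by $O(\eta\delta)$.* Put $G^\circ=G(w^0)$. Let $w^\circ$ minimize $\mathrm{KL}(w\mathbf 1,\mu)-\eta\langle G^\circ,w\rangle$ over nonnegative matrices with column sums $\nu$, and set $a=w^\circ\mathbf 1$. The entropy has infinite slope at zero, so $a>0$. The optimality conditions read
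$$\log(a_i/\mu_i)-\eta G^\circ_{ij}=c_{ij}+\beta_j,\qquad c\ge0,\qquad\langle c,w^\circ\rangle=0 .$$
Every row and every column of $c$ contains a zero. Hence the numbers $\log(a_i/\mu_i)$ differ from each other by at most $C\eta$, and $\|a-\mu\|+\|c\|_\infty\le C\eta$.

For small $\eta$, iteration (2) is therefore exactly (4) with this $a$ and $c$, and with $\xi^k=\eta(G(w^k)-G^\circ)$. We have $w^\circ\in\Pi_E$ and $\|\xi^k\|_\infty\le C\eta\delta$. By Lemma A.4, for all large $k$,
$$\|w^k\mathbf 1-a\|+\|w^{k+1}-w^k\|\le C\eta\delta .$$

*Step 2: the iterates vary by $O(\eta\delta)$.* Let $y^k$ be the KL projection of $w^k$ onto the full polytope $\Pi(a,\nu)$. By Lemma A.1, $\|y^k-w^k\|+\|d^k\|\le C\eta\delta$ for large $k$.

We have $\pi^{k+1}-w^k=w^k\odot F^k$, where
$$F^k_{ij}=\frac{\mu_i}{(w^k\mathbf 1)_i}\exp\big(\eta((Aw^k)_{ij}-\psi_i(w^k))\big)-1 .$$
For large $k$, the matrix $F^k$ is $O(\eta)$, and it varies with $k$ by $O(\eta\delta)$. So $\pi^{k+1}-w^k$ varies by $O(\eta\delta)$, and
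$$g^k=2Ay^k+b+O(\eta\delta)$$
for a fixed matrix $b$. By (6), the linear interpolation of a tail of $(y^k)$ is a $C\eta\delta$-ascent path.

Choose $k$ in this tail so that $Q_b(y^k)$ is within $(\eta\delta)^2$ of its supremum over the tail. Lemma B.1 gives $\|y^l-y^k\|\le C\eta\delta$ for all $l\ge k$. Hence $\delta_\infty\le C\eta\delta_\infty$, where $C$ depends only on the data. This is a contradiction for small $\eta$. So $w^k$ converges, and Proposition 3.1 gives the remaining claims. ∎

## C Proof of Theorem 4.1 — Non-convergence

Here constants are absolute, and $\varepsilon$ is small compared with them. We use the notation of Appendix A with $a=\mu$. The set $E$ consists of the eight entries outside the two diagonal $2\times2$ blocks.

Let $p=p_1+p_2$. The points of $\Pi_E$ are the matrices $y(\theta)$, $\theta\in[-\frac12,\frac12]^2$, given on block $B\in\{1,2\}$ by
$$y(\theta)_{ij}=2\mu_i\nu_j(1+\theta_Bp_iq_j).$$
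Within a block, $p$ and $q$ have mean zero and variance one. The conditional mean of $q$ in row $i$ is $\theta_Bp_i$, and that of $p$ in column $j$ is $\theta_Bq_j$. The log cross-ratio of block $B$ is $\sigma(\theta_B)$, where
$$\sigma(t)=\log\frac{(1+2t)(1+t/2)}{(1-2t)(1-t/2)},\qquad\sigma'\ge5 .$$
Let $z^k_B$ be the log cross-ratio of block $B$ of $w^k$, and put $\theta^k_B=\sigma^{-1}(z^k_B)$. Then $\hat w^k=y(\theta^k)$ and $\theta^0=0$. Both $w^k(E)$ and $\pi^{k+1}(E)$ are $O(u_k)$.

*Step 1: the iterates stay near the square on average.* For a probability matrix $x$,
$$D_0xD_0=ss^T+(20+\mathbf 1^Txs)\,s\mathbf 1^T+(20+s^Tx\mathbf 1)\,\mathbf 1s^T+\mathrm{const}\cdot\mathbf 1\mathbf 1^T .$$
Also $s^T\mu=s^T\nu=0$. So, up to additive constants, both $Aw^k$ and $A\pi^{k+1}$ equal $ss^T+20(s\oplus s)+O(\varepsilon+e_k)$, and $\psi(w^k)=40s+O(\varepsilon+e_k+u_k)$.

Column-constant terms do not affect (2). Hence step $k$ has the form (4), with $c=4\eta_k$ on $E$ and
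$$\xi^k=\eta_k\big(\chi\oplus0+O(\varepsilon+e_k)\big),\qquad\|\chi\|_\infty\le Cu_k .$$
The term $\chi\oplus0$ is orthogonal to $\bar w^k-\hat w^k$. Lemma A.2 and Young's inequality give
$$\Phi_{k+1}\le\Phi_k-\tfrac14(e_k^2+\eta_ku_k)+C\varepsilon^2\eta_k^2 .$$

We claim that $\Phi_k\le C$. Let $\theta'$ be a corner of the square nearest to $\theta^k$, so that $y(\theta^k)\ge y(\theta')/2$. If $e_k+u_k$ is below a small absolute constant, then $w^k\ge y(\theta')/3$ and $\Phi_k\le\log3$. Otherwise the last display gives $\Phi_{k+1}\le\Phi_k$. Since $\Phi_0=\log2$, the claim follows. Therefore, for all $M<N$,
$$\sum_{k=M}^{N-1}(e_k^2+\eta_ku_k)\le C(1+\varepsilon^2S),\qquad S=\sum_{k=M}^{N-1}\eta_k^2 .\tag{10}$$

*Step 2: the row imbalance.* Put $\theta^\star=(\frac14,0)$. For $y=y(\theta)$ we have
$$p_B^TyD_0=0,\qquad D_0yq=0,\qquad D_0ys=\mathbf 1,\qquad\mathbf 1^TyD_0=(20\,\mathbf 1+s)^T .$$
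So on block $B$,
$$(Ay)_{ij}=\mathrm{const}_B+\varepsilon(\theta^\star_Bp_i+q_j)+O(\varepsilon^2).$$
Let $b^k_B=2p_B^Tw^k\mathbf 1$. The row sums of $w^k$ in block $B$ are $\mu_i(1+b^k_Bp_i)+O(u_k)$.

Let $\omega_k=u_k+e_k^2+\varepsilon^2\eta_k$. Since $\eta_k\le\varepsilon^2$, both $\eta_k^2$ and $\eta_ke_k$ are $O(\omega_k)$. Both $w^k$ and $\pi^{k+1}$ are within $O(e_k+u_k+\eta_k)$ of $y(\theta^k)$. Fix a block and drop the indices $k$ and $B$. Expanding the row step gives
$$\pi_{ij}=w_{ij}\big(1-bp_i+\varepsilon\eta(q_j-\theta p_i)\big)+O(\omega).$$
So $\pi$ has column sums $\nu_j(1+b'q_j)+O(\omega)$, where $b'=-\theta b+\varepsilon\eta(1-\theta^2)$. Expanding the column step gives
$$w^+_{ij}=\pi_{ij}\big(1-b'q_j+\varepsilon\eta\theta^\star(p_i-\theta q_j)\big)+O(\omega).$$
Summing over $j$, we obtain
$$b^+=\theta^2b+\varepsilon\eta(1-\theta^2)(\theta^\star-\theta)+O(\omega).\tag{11}$$
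These estimates are trivial when $e_k+u_k$ is not small, so (11) holds for every $k$.

*Step 3: the drift.* Normalizations preserve cross-ratios. Hence, exactly,
$$z^{k+1}_B-z^k_B=\eta_k(D_Xp_B)^T(w^k+\pi^{k+1})D_Yp_B .$$
Here $D_Yp_B=\frac52\varepsilon s$, and
$$D_Xp_1=2\varepsilon(-p_1+8p_2+\tfrac1{84}\mathbf 1),\qquad D_Xp_2=2\varepsilon(8p_1+p_2).$$
Up to $O(u_k)$, we have $p_1^Tw^ks=b_1^k/2$ and $p_2^Tw^ks=-b_2^k/2$. The quantities $p_B^T\pi^{k+1}s$ and $\mathbf 1^T(w^k+\pi^{k+1})s$ are $O(u_k)$. Thus
$$z^{k+1}-z^k=-\tfrac52\varepsilon^2\eta_k\big(Jb^k+O(u_k)\big),\qquad J=\begin{pmatrix}1&8\\-8&1\end{pmatrix}.$$
In particular $|\theta^{k+1}-\theta^k|\le C\varepsilon^2\eta_k$, where $|\cdot|$ is the Euclidean norm.

Let $f^k=b^k-\varepsilon\eta_k(\theta^\star-\theta^k)$. By (11) and $\theta_B^2\le\frac14$,
$$|f^{k+1}|\le\tfrac14|f^k|+C\omega_k+C(\eta_k-\eta_{k+1}).$$
Multiply by $\eta_{k+1}\le\eta_k$, sum, and use (10). This gives $\sum_{k=M}^{N-1}\eta_k|f^k|\le C(1+\varepsilon^2S)$. With $h_k=\frac52\varepsilon^3\eta_k^2$ and $v(\theta)=J(\theta-\theta^\star)$, we conclude that for all $M<N$,
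$$z^{k+1}-z^k=h_kv(\theta^k)+R^k,\qquad\sum_{k=M}^{N-1}|R^k|\le C\varepsilon\Big(1+\sum_{k=M}^{N-1}h_k\Big).\tag{12}$$

*Step 4: $\theta^k$ keeps moving.* Assume $\sum\eta_k^2=\infty$, so that $\sum h_k=\infty$. The function
$$H(z)=\sum_B\int_{\sigma(\theta^\star_B)}^{z_B}\big(\sigma^{-1}(t)-\theta^\star_B\big)\,dt$$
is convex with gradient $\theta-\theta^\star$, and $H(z^0)>0$. Choose $r_0>0$ such that $H\le H(z^0)/2$ wherever $|\theta-\theta^\star|\le r_0$. By convexity,
$$H(z^{k+1})-H(z^k)\ge h_k|\theta^k-\theta^\star|^2-C|R^k| .$$
If $|\theta^k-\theta^\star|>r_0$ for all $k<N$, then (12) gives $H(z^N)\ge H(z^0)-C\varepsilon>H(z^0)/2$. By induction, $|\theta^k-\theta^\star|>r_0$ for all $k$.

The field $v$ runs clockwise along the boundary of the square. Indeed, $v_2\le-1$ on the right edge, $v_1\le-1$ on the bottom edge, $v_2\ge1$ on the left edge, and $v_1\ge1$ on the top edge. So at each corner, one component of $v$ points away from that corner.

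If $\theta^k$ stayed forever in a small ball around a corner, (12) would send the corresponding $z^k_B$ to infinity with the sign opposite to that of $\theta^k_B$. This is impossible. The steps of $\theta^k$ are $O(\varepsilon)$, so it cannot jump between such balls. Hence, for infinitely many $M$, the point $\theta^M$ is at an absolute distance from $\theta^\star$ and from all four corners.

The function $\max_B(\frac12-|\theta_B|)\,|v_B(\theta)|$ vanishes only at these five points. So there is an absolute $r_1>0$ such that, for each such $M$, some $B$ has $|\theta^M_B|\le\frac12-r_1$ and $|v_B(\theta^M)|\ge r_1$.

Fix a small absolute $t>0$, and choose $N$ with $t\le\sum_{k=M}^{N-1}h_k\le2t$. By (12), $\theta^k$ moves by at most $C(t+\varepsilon)$ on the window $[M,N]$. Hence $|z^N_B-z^M_B|\ge r_1t/2-C\varepsilon$, while $\theta^k_B$ stays in a fixed interval on which $\sigma'$ is bounded. Thus $|\theta^N-\theta^M|\ge r$ for an absolute $r>0$.

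*Step 5: parts (a) and (b).* On each of these windows $\varepsilon^2S\ge1$. By (10), some $k$ in the window has $e_k^2+\eta_ku_k\le C\varepsilon^2\eta_k^2$, and so $e_k+u_k\le C\varepsilon$.

Suppose that the iterates in the window had diameter at most $\varepsilon$. Then Lemma A.1 would give $\|w^l-y(\theta^l)\|\le C\varepsilon$ throughout the window. This would imply $|\theta^N-\theta^M|\le C\varepsilon<r$, a contradiction. So the diameter exceeds $\varepsilon$ on infinitely many windows, which proves (a).

For constant $\eta$, the windows have bounded length. Hence $\|w^{k+1}-w^k\|$ does not tend to zero. By compactness and continuity of the iteration, some limit point is not a fixed point. This proves (b).

*Step 6: part (c).* If $\sum\eta_k<\infty$, all cross-ratios of $w^k$ stay bounded away from $0$ and $\infty$. A coupling with $x_{ij}=0$ has positive entries $x_{ij'}$ and $x_{i'j}$, and hence a vanishing cross-ratio. So every feasible limit point is positive.

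Let $\gamma$ be the cycle equal to $+1$ at $(1,1),(3,3)$ and $-1$ at $(1,3),(3,1)$. For every coupling $x$, the formula in Step 1 gives $\langle Ax,\gamma\rangle=4+O(\varepsilon)>0$. So no positive coupling is critical.

*Step 7: metric spaces.* Replace row $i$ by $40\mu_i$ copies and column $j$ by $40\nu_j$ copies. Each index then has $N_i\ge4$ copies. In each space, put copies of different indices $i,i'$ at distance $D_{ii'}$. Put distinct copies of the same index $i$ at distance $D_{ii}N_i/(N_i-1)$.

For small $\varepsilon$, all nonzero distances lie in $[17,34]$, so both spaces are metric. The average distance from any copy of $i$ to the copies of $i'$ equals $D_{ii'}$, also when $i=i'$. Therefore spreading a $4\times4$ matrix uniformly over the copies commutes with iteration (1). It maps $\mu\nu^T$ to the uniform product coupling, and it maps noncritical points to noncritical points. Statements (a)–(c) carry over. ∎
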